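# The sharp range of primes for the cohomology of central Frattini extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adem and Pakianathan computed the mod $p$ cohomology of a class of central extensions $1\to V\to G\to W\to 1$ of elementary abelian $p$-groups by a Koszul complex, provided $p>r+1$, where $r=\dim V-\dim W$. We prove their theorem under the hypothesis $2p>r$. We show that this is best possible: for every odd $p$ and every $r\ge 2p$ there is a group for which the conclusion fails. The examples also disprove a recent conjecture on saturable pro-$p$ groups. Our main tool is a complex that computes the cohomology at every prime and whose differential is a sum over trees.

## 1. Introduction

Throughout, $p$ is an odd prime, and cohomology has coefficients in $\mathbb F_p$ unless stated otherwise. Let
$$1\to V\to G\to W\to 1$$
be a central extension of elementary abelian $p$-groups, with $\dim W=w$ and $\dim V=w+r$. Write $H^*(W)=\Lambda(e_1,\dots,e_w)\otimes\mathbb F_p[b_1,\dots,b_w]$, where $b_i=\beta e_i$. As in [AP], we always assume that the $k$-invariants are
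$$b_1,\dots,b_w,\ q_1,\dots,q_r,\qquad\text{with } q_a\in\Lambda^2(e_1,\dots,e_w)\text{ linearly independent.}$$
Let $K=\Lambda(e_1,\dots,e_w)\otimes\Lambda(x_1,\dots,x_r)$ be the Koszul complex with $\delta x_a=q_a$, and put
$$\mathcal T=H^*(K)=\operatorname{Tor}_{\mathbb F_p[c_1,\dots,c_r]}(\Lambda(e_1,\dots,e_w),\mathbb F_p),\qquad c_a\mapsto q_a .$$
Lifting the $q_a$ to integral forms gives a central extension $1\to\mathbb Z^r\to\Gamma\to\mathbb Z^w\to1$ and a Lie ring $\mathfrak g$ with the same structure constants. The complex $K$ is the Chevalley–Eilenberg complex of $\mathfrak g/p\mathfrak g$.

### Previous results

Adem and Pakianathan [AP, Theorem 1.1] proved that, as algebras,
$$H^*(G)\cong\mathbb F_p[\zeta_1,\dots,\zeta_{w+r}]\otimes H^*(\Gamma),\qquad|\zeta_i|=2 .$$
They also proved that **if $p>r+1$**, then the Lyndon–Hochschild–Serre (LHS) spectral sequence of $G$ collapses at $E_3$ and $H^*(G)/(\zeta_1,\dots,\zeta_{w+r})\cong\mathcal T$. This rests on a theorem of Lambe and Priddy [LP], with the bound of Cenkl and Porter [CP]. It is the best valid general bound that I know of.

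For free nilpotent groups of class two, Kuz'min and Semenov [KS] proved $H_*(\Gamma;\mathbb Z)\cong H_*(\mathfrak g;\mathbb Z)$. Huebschmann [H] constructed small resolutions for groups of class two by perturbation theory. Dekimpe, Hartl and Wauters [DHW] gave a formula for $H^2$.

Garaialde Ocaña, González-Sánchez and Guerrero-Sánchez [GGG] conjecture that a saturable pro-$p$ group and its Lie algebra have isomorphic mod $p$ cohomology. Their preprint states the additive version as a theorem for solvable groups. That statement would remove every restriction on $p$ above, but it is false: see Corollary 6.1.

### New results

**Theorem 1.** *Suppose that one of the following holds:*

* *(a) $r\le 2p-1$;*
* *(b) $w\le 2p$;*
* *(c) $G$ is generated by elements having at most $p^{2p-2}$ conjugates each.*

*Then the LHS spectral sequence of $G$ collapses at $E_3$, and*
$$H^*(G)/(\zeta_1,\dots,\zeta_{w+r})\cong\mathcal T .$$
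*Moreover, every central extension $\Gamma$ of $\mathbb Z^w$ by $\mathbb Z^r$ satisfying (a) or (b) has $H^n(\Gamma;\mathbb Z_{(p)})\cong H^n(\mathfrak g;\mathbb Z_{(p)})$ for all $n$.*

As in [AP, §4], the isomorphism with $\mathcal T$ is one of graded vector spaces. It is multiplicative after passing to the associated graded ring. Condition (b) allows $r$ to be as large as $p(2p-1)$, and (c) bounds neither $r$ nor $w$.

**Theorem 2.** *For every odd prime $p$ and every $r\ge2p$ there is a group $G$ as above whose LHS spectral sequence does not collapse at $E_3$, and for which*
$$\dim H^*(G)/(\zeta_1,\dots,\zeta_{w+r})<\dim\mathcal T .$$
*There is also such a group with $w=4p$.*

Thus **the conclusion of Adem and Pakianathan holds for all groups with given $p$ and $r$ if and only if $2p>r$.** Condition (b) is optimal up to a factor of two. I do not determine the exact threshold in $w$.

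The proof of Theorem 1 uses a closed formula, Theorem 3.1, for a complex of rank $2^{w+r}$ computing $H^*(\Gamma;\mathbb Z)$. This formula determines the Poincaré series of $G$ at every odd prime, including those where $\mathcal T$ gives the wrong answer. The existence of small complexes is not new [H, KS], and higher corrections to a cubic form occur in a related setting in [LM]. We prove the formula from scratch.

## 2. Preliminaries

### 2.1. Reduction to $\Gamma$

Given integers $c^a_{ij}=-c^a_{ji}$, let $\Gamma$ be generated by $g_1,\dots,g_w$ and a central free abelian group $Z=\langle z_1,\dots,z_r\rangle$, with relations
$$g_ig_j=\Big(\prod_a z_a^{c^a_{ij}}\Big)g_jg_i .$$
Its $k$-invariants are $q_a=\sum_{i<j}c^a_{ij}e_ie_j$, up to an overall sign convention that plays no role. Given $G$, we choose the $c_{ij}^a$ to lift the coefficients of its forms $q_a$. These forms give the commutator pairing of $G$, so there is a morphism of extensions $\phi:\Gamma\to G$.

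The next proposition is essentially in [AP]. We include a short proof by the standard central coaction argument.

**Proposition 2.1.** *Let $\mathcal P$ be the polynomial algebra on $\beta H^1(V)$. Then $H^*(G)\cong\mathcal P\otimes H^*(\Gamma)$ as algebras, and $E_s(G)\cong\mathcal P\otimes E_s(\Gamma)$ for $s\ge3$. In particular, the spectral sequence of $G$ collapses at $E_3$ if and only if $\dim H^*(\Gamma)=\dim\mathcal T$.*

*Proof.* The homomorphism $V\times\Gamma\to G$, $(u,g)\mapsto u\phi(g)$, takes $V\times Z$ to $V$. Compose the induced maps with the projection $H^*(V)\to\mathcal P$ that kills $H^1(V)$. This gives an algebra map $H^*(G)\to\mathcal P\otimes H^*(\Gamma)$ and a compatible map of spectral sequences.

Let $x_a,x_i'$ be the basis of $H^1(V)$ transgressing to $q_a,b_i$. Their Bocksteins are transgressive, so $d_2$ kills them. Hence
$$(E_2(G),d_2)=\mathcal P\otimes K\otimes\big(\Lambda(x')\otimes\mathbb F_p[b]\big),\qquad (E_2(\Gamma),d_2)=K .$$
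Our map is the identity on $\mathcal P\otimes K$ and the augmentation on the last factor. That factor has cohomology $\mathbb F_p$. So the map is an isomorphism from $E_3$ on, and hence on the abutments. Finally, $E_3(\Gamma)=\mathcal T$. ∎

### 2.2. An exterior algebra

For a commutative ring $R$, let
$$A=A_R=\Lambda_R(v_1,\dots,v_r,e_1,\dots,e_w).$$
All the generators are odd. Let $A^{k,l}$ be the part of degree $k$ in the $v$'s and $l$ in the $e$'s. We call $k$ the *$v$-degree* and $r-k+l$ the *cohomological degree*. Put $\mathfrak v=(v_1,\dots,v_r)$.

An odd element of $A$ has square zero. So left multiplication by any $f\in\bigoplus_kA^{k,k+1}$ defines a cochain complex $(A,f)$. Set
$$c_{ij}=\sum_ac_{ij}^av_a,\qquad q=\sum_{i<j}e_ic_{ij}e_j .$$
Let $e_i$ act on $\Lambda(e)\otimes\Lambda(x)$ by multiplication, and let $v_a$ act as $\partial/\partial x_a$. This makes $\Lambda(e)\otimes\Lambda(x)$ a free $A$-module on $x_1\cdots x_r$, on which $q$ acts as $-\delta$. Therefore
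$$H^*(A_R,q)\cong H^*(\mathfrak g;R).\tag{2.1}$$

### 2.3. Divided powers

In an exterior algebra $\Lambda$ over $R$, an even element without constant term can be written as $\omega=\sum_{i=1}^nu_iu_i'$ with $u_i,u_i'$ odd. Its divided power $\gamma_m(\omega)$ is the $m$-th elementary symmetric function of the $u_iu_i'$. We put
$$\exp\omega=\sum_m\gamma_m(\omega)=\prod_i(1+u_iu_i').$$
If $R$ is torsion-free, then $\gamma_m(\omega)=\omega^m/m!$. By base change, the operations are well defined over any $R$ and satisfy the usual divided power identities. They commute with parity-preserving algebra maps.

**Lemma 2.2.** *Let $R$ be a $\mathbb Z_{(p)}$-algebra, and let $\omega=\sum_{i=1}^nu_iu_i'$ with $u_i,u_i'$ odd.*

1. *We have $\gamma_m(\omega)\in\omega\Lambda$ if $p\nmid m$, and $p\gamma_p(\omega)\in\omega\Lambda$.*
2. *For a second such element $\omega'$ and $\lambda\in R$, we have $\gamma_p(\omega+\lambda\omega')\equiv\gamma_p(\omega)+\lambda^p\gamma_p(\omega')$ modulo $\omega\Lambda$.*
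3. *If $n\le2p-2$, then $\gamma_m(\omega)\in\omega\Lambda$ for all $m\ge1$.*
4. *If $n\le2p-1$, then $u_i\gamma_p(\omega)$ and $u_i'\gamma_p(\omega)$ lie in $\omega\Lambda$ for all $i$.*

*Proof.* Part 1 follows from $m\gamma_m(\omega)=\omega\gamma_{m-1}(\omega)$. Part 2 follows from part 1 and the addition formula.

For part 3, only $m=p$ remains. Write $\omega=\omega'+\omega''$, where each summand has at most $p-1$ terms. Then
$$\gamma_p(\omega)=\sum_{i=1}^{p-1}\frac{(\omega')^i(\omega'')^{p-i}}{i!\,(p-i)!}.$$
Modulo $\omega$, each term is a multiple of $(\omega')^p=0$.

For part 4, put $\omega_0=\omega-u_iu_i'$. By part 3,
$$u_i\gamma_p(\omega)=u_i\gamma_p(\omega_0)\in u_i\omega_0\Lambda=u_i\omega\Lambda.$$
The same argument applies to $u_i'$. ∎

## 3. The tree formula

By a *tree* we mean a tree whose vertex set is a nonempty subset of $\{1,\dots,w\}$. Write $|T|$ for the number of vertices. Choose a root $\rho$, let $\pi(j)$ be the parent of the vertex $j\neq\rho$, and put
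$$m(T)=e_\rho\prod_{j\in T,\ j\ne\rho}\big(c_{\pi(j)j}\,e_j\big)\in A^{|T|-1,|T|}.$$
The factors in the product are even, so their order is immaterial.

Suppose that deleting the edge $ij$ leaves trees $T_1\ni i$ and $T_2\ni j$, rooted at $i$ and $j$. Rooting $T$ at $i$ or at $j$ gives, respectively,
$$m(T)=m(T_1)\,c_{ij}\,m(T_2)=m(T_2)\,c_{ji}\,m(T_1).\tag{3.1}$$
The two expressions agree because the three factors are odd and $c_{ji}=-c_{ij}$. Hence $m(T)$ does not depend on the root. Note also that $m(T)m(T')=0$ if $T$ and $T'$ share a vertex. Define
$$\tau=\sum_{|T|\ge2}m(T)=q+(\text{terms of $v$-degree at least }2).$$

**Theorem 3.1.** *For every commutative ring $R$, there is an isomorphism of graded $R$-modules $H^*(\Gamma;R)\cong H^*(A_R,\tau)$.*

*Proof.* We build a free resolution from a twisting cochain. Give the algebra $\mathcal A=\mathbb Z\Gamma\otimes A_{\mathbb Z}$ the $\mathbb Z\Gamma$-linear odd derivation $d$ with $dv_a=z_a-1$ and $de_i=0$. For a nonempty set $S$ of indices, let $g_S$ and $e_S$ be the products in increasing order. The subcomplex
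$$\mathcal A_S=g_S\,\mathbb Z[Z]\otimes\Lambda(v)\,e_S$$
is a copy of the Koszul resolution of $\mathbb Z$ over $\mathbb Z[Z]$.

*Step 1: construction.* We choose odd elements $\theta_S\in\mathcal A_S$ of $v$-degree $|S|-1$ such that $\theta_{\{i\}}=g_ie_i$ and
$$d\theta_S=-\sum_{(S_1,S_2)}\theta_{S_1}\theta_{S_2}.\tag{3.2}$$
The sum is over ordered partitions of $S$ into two nonempty sets.

For $S=\{i,j\}$, the right side is $-(g_ig_j-g_jg_i)e_ie_j$. It has augmentation zero, so it is a boundary in $\mathcal A_S$. For $|S|>2$, the right side has positive $v$-degree. By induction it is a cycle, because each triple product $\theta_{S_1}\theta_{S_2}\theta_{S_3}$ occurs twice in its differential, with opposite signs. So it is again a boundary, and $\theta_S$ exists.

*Step 2: augmentation.* Write $\theta_S=g_S\kappa_S$, and let $\bar\kappa_S\in A_{\mathbb Z}$ be the augmentation of $\kappa_S$. We claim that $\bar\kappa_S$ is the sum of $m(T)$ over the trees with vertex set $S$.

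The $\kappa_S$ anticommute with one another and commute with $\Gamma$. Thus (3.2) becomes a sum over unordered partitions:
$$d\kappa_S=-\sum_{\{S_1,S_2\}}g_S^{-1}(g_{S_1}g_{S_2}-g_{S_2}g_{S_1})\,\kappa_{S_1}\kappa_{S_2}.$$
Let $\mathfrak a$ be the augmentation ideal of $\mathbb Z[Z]$. Identify $\mathfrak a/\mathfrak a^2$ with $A^{1,0}$ by $z_a-1\mapsto v_a$, and put $\Delta(f)=\sum_av_a\otimes\partial f/\partial v_a$. Reducing modulo $\mathfrak a^2$ gives
$$\Delta(\bar\kappa_S)=-\sum_{\{S_1,S_2\}}\ \sum_{i\in S_1,\,j\in S_2}c_{ij}\otimes\bar\kappa_{S_1}\bar\kappa_{S_2}.\tag{3.3}$$
On the other hand, (3.1) and the Leibniz rule give
$$\Delta(m(T))=-\sum_{\text{edges }ij\text{ of }T}c_{ij}\otimes m(T_1)m(T_2).$$
So the tree sums also satisfy (3.3). By Euler's identity, $\Delta$ is injective on $A_{\mathbb Z}^{k,l}$ for $k\ge1$. The claim follows by induction on $|S|$.

*Step 3: the resolution.* Put $\theta=\sum_S\theta_S-\sum_ie_i$. The element $\sum_i e_i$ has square zero and anticommutes with all odd elements, so (3.2) gives $d\theta+\theta^2=0$. Hence $\nabla u=du+\theta u$ is a differential on the free right $\mathbb Z\Gamma$-module $\mathcal A$. Place $\mathbb Z\Gamma\otimes A^{k,l}$ in homological degree $k+w-l$.

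Filter by $l$. The homology of $d$ is $\mathbb Z[\Gamma/Z]\otimes\Lambda(e)$. The next differential is multiplication by $\sum_i(g_i-1)e_i$, which gives the Koszul resolution of $\mathbb Z$ over $\mathbb Z[\Gamma/Z]$. So $(\mathcal A,\nabla)$ is a free resolution of the trivial module $\mathbb Z$.

By Step 2, $\mathcal A\otimes_{\mathbb Z\Gamma}R$ is $A_R$ with differential $\tau$. Its $R$-dual computes $H^*(\Gamma;R)$. The perfect pairings $A^{k,l}\times A^{r-k,w-l}\to A^{r,w}$ identify this dual with $(A_R,\tau)$ in the cohomological grading, up to signs depending only on the degree. ∎

## 4. Proof of Theorem 1

Take $R=\mathbb Z_{(p)}$ in cases (a) and (b), and $R=\mathbb F_p$ in case (c). We shall find an algebra automorphism of $A=A_R$ that preserves cohomological degree and takes $\tau$ to $q$. It gives an isomorphism of complexes $(A,\tau)\cong(A,q)$, which remains one after reduction modulo $p$. Theorem 1 then follows from Theorem 3.1, (2.1) and Proposition 2.1.

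The method of successive changes of variables is borrowed from finite determinacy in singularity theory.

### 4.1. Identities for $\tau$

Let $\partial_j$ be the left derivative with respect to $e_j$. Put
$$\omega_j=\partial_jq=\sum_kc_{jk}e_k,\qquad N_j=\sum_{T\ni j}m(T)=e_j+e_j\partial_j\tau,$$
where the sum defining $N_j$ includes the one-vertex tree. Put also
$$\xi_j=\sum_kc_{jk}N_k=\omega_j+\sum_kc_{jk}e_k\,\partial_k\tau .\tag{4.1}$$
The following are versions of the classical identities for rooted and unrooted trees.

**Lemma 4.1.** *We have*
$$\partial_j\tau=\exp(\xi_j)-1,\qquad \tau=\sum_je_j\partial_j\tau-\tfrac12\sum_jN_j\xi_j .$$

*Proof.* The element $\xi_j$ is the sum of $c_{jk}m(T)$ over pairs $(k,T)$ with $k\in T$. We first show that the terms with $j\in T$ cancel.

Such a term is zero if $k=j$ or if $jk$ is an edge of $T$. Otherwise, let $jl$ be the first edge on the path from $j$ to $k$. Deleting it leaves trees $T_1\ni j$ and $T_2\ni k,l$. Let $T'$ be obtained by joining these with the edge $jk$. Then
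$$c_{jk}m(T)=c_{jk}m(T_1)c_{jl}m(T_2)=-c_{jl}m(T_1)c_{jk}m(T_2)=-c_{jl}m(T').$$
So the involution $(k,T)\leftrightarrow(l,T')$ cancels these terms in pairs.

It follows that $\exp\xi_j=\prod(1+c_{jk}m(T))$, the product being over pairs with $k\in T$ and $j\notin T$. In the expansion, only families of disjoint trees contribute. Joining their marked vertices to $j$ produces each tree containing $j$ exactly once. This proves the first identity.

For the second, $\sum_je_j\partial_j\tau$ counts each $m(T)$ with $|T|\ge2$ once per vertex. By (3.1), $\frac12\sum_{j,k}N_jc_{jk}N_k$ counts it once per edge. A tree has one more vertex than it has edges. ∎

Define bihomogeneous ideals
$$J=(\omega_1,\dots,\omega_w)\ \subset\ J'=\big(\gamma_m(\omega_j):m\ge1,\ 1\le j\le w\big).$$
By the divided power identities, if $u\in J'$ is even then $\gamma_m(u)\in J'$ for all $m\ge1$. The ideals $\mathfrak v^n$ with $n\ge1$ have the same property.

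For $k\ge2$, call $f$ *admissible of order $k$* if
$$f=q+f_k+f_{k+1}+\cdots\quad\text{with } f_s\in A^{s,s+1},$$
and $f$ and all the $\partial_jf$ lie in $J'$. In that case $f_k\in J'$. An admissible element of order greater than $r$ equals $q$.

**Lemma 4.2.** *The element $\tau$ is admissible of order $2$.*

*Proof.* Suppose that all $\partial_k\tau$ lie in $J'+\mathfrak v^n$, which is trivially true for $n=0$. Then $\xi_j\in J'+\mathfrak v^{n+1}$ by (4.1). Hence $\partial_j\tau=\exp(\xi_j)-1\in J'+\mathfrak v^{n+1}$. Since $\mathfrak v$ is nilpotent, all $\partial_j\tau$ and $\xi_j$ lie in $J'$. By Lemma 4.1, so does $\tau$. ∎

### 4.2. One change of variables

**Lemma 4.3.** *Let $f$ be admissible of order $k$, and suppose that $f_k\in J$. Then there is an algebra automorphism $\Phi$ of $A$, preserving cohomological degree, such that $\Phi(f)$ is admissible of order $k+1$. If $J$ and $J'$ agree in $v$-degree $k$, then also $\Phi(J)\subset J$.*

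*Proof.* Write $f_k=\sum_ih_i\omega_i$ with $h_i\in A^{k-1,k}$. Define
$$\Phi(v_a)=v_a,\qquad\Phi(e_i)=e_i-h_i.$$
This is an algebra map because the $h_i$ are odd. It preserves cohomological degree. It is invertible because $\Phi-\mathrm{id}$ raises $v$-degree. We have
$$\Phi(q)=q-\sum_ih_i\omega_i+\sum_{i<j}h_ic_{ij}h_j,$$
and the last sum has $v$-degree $2k-1>k$. Hence $\Phi(f)-q\in\mathfrak v^{k+1}$.

Put $\eta_j=\sum_ic_{ji}h_i\in A^{k,k}$. Then
$$\partial_jf_k=\sum_i(\partial_jh_i)\,\omega_i+\eta_j .$$
The left side is a homogeneous component of $\partial_jf\in J'$, so $\eta_j\in J'$. Therefore $\Phi(\omega_j)=\omega_j-\eta_j\in J'$. Since $\Phi$ commutes with divided powers, $\Phi(J')\subset J'$. It follows that $\Phi(f)\in J'$, and by the chain rule
$$\partial_j\Phi(f)=\sum_i\partial_j(e_i-h_i)\,\Phi(\partial_if)\in J'.$$
Under the last hypothesis of the lemma, $\eta_j\in J$, so $\Phi(J)\subset J$. ∎

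We apply Lemma 4.3 repeatedly, starting from $\tau$. It remains to check that $f_k\in J$ at each step.

### 4.3. Case (c)

Choose the basis of $W$ among the images of the given generators. The $j$-th of these generators has $p^s$ conjugates, where $s$ is the rank modulo $p$ of the matrix $(c^a_{jk})_{a,k}$. So $\omega_j$ is a sum of $s\le2p-2$ products of two odd elements. By Lemma 2.2(3), $J'=J$, and every step can be carried out.

### 4.4. Case (b)

In both cases (a) and (b), each $\omega_j$ is a sum of at most $2p-1$ products of two odd elements. Put $\Theta_j=\gamma_p(\omega_j)\in A^{p,p}$. By Lemma 2.2(1),
$$J'=J+\sum_jA\Theta_j,\qquad p\Theta_j\in J .\tag{4.2}$$

Now let $w\le2p$. We may assume $w\ge2$. For $i\ne j$ and an indeterminate $\lambda$, the element
$$\omega_j+\lambda\omega_i=c_{ji}(e_i-\lambda e_j)+\sum_{k\ne i,j}(c_{jk}+\lambda c_{ik})e_k$$
is a sum of $w-1\le 2p-1$ products. Lemma 2.2(2) and (4), applied over $R[\lambda]$, give
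$$(e_i-\lambda e_j)(\Theta_j+\lambda^p\Theta_i)\in J[\lambda].$$
The coefficients of $\lambda^0$ and $\lambda^1$ show that $e_i\Theta_j\in J$ and $e_j\Theta_j\in J$.

Thus every generator $e_l$ multiplies every $\Theta_j$ into $J$. By (4.2), $J'\cap A^{k,k+1}\subset J$ for all $k$. Again every step can be carried out.

### 4.5. Case (a)

Let $r\le2p-1$. Write $\omega_j=\sum_{a=1}^rv_a\ell_{aj}$, where $\ell_{aj}=\sum_kc^a_{jk}e_k$.

The map $SL_w(\mathbb Z)\to SL_w(\mathbb F_p)$ is onto. So we may choose the basis of $\Gamma/Z$ such that, for some $w'$, the vectors with indices $j>w'$ span the common radical modulo $p$ of the forms $q_a$. Modulo $p$, the $\ell_{aj}$ then span the same space as $e_1,\dots,e_{w'}$.

Lemma 2.2(4) gives $v_a\Theta_j\in J$. Therefore
$$\mathfrak vJ'\subset J,\quad\text{and $J$ and $J'$ agree in every $v$-degree other than }p.\tag{4.3}$$
Only the step $k=p$ is in question.

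*Claim 1: $e_j\Theta_j\in J$ for all $j$.* Apply Lemma 2.2(2) and (4) to $\omega_j+\lambda\omega_i=\sum_av_a(\ell_{aj}+\lambda\ell_{ai})$. This gives
$$(\ell_{aj}+\lambda\ell_{ai})(\Theta_j+\lambda^p\Theta_i)\in J[\lambda].$$
The coefficient of $\lambda$ shows that $\ell_{ai}\Theta_j\in J$ for all $a,i,j$. Since $p\Theta_j\in J$, the claim follows for $j\le w'$. For $j>w'$ we can write $\omega_j=p\omega'$, and then $\Theta_j=\omega'\omega_j^{p-1}/(p-1)!\in J$.

*Claim 2: $\tau\in J$.* By Lemma 4.2 and (4.3), each term $c_{jk}e_k\partial_k\tau$ in (4.1) lies in $J$. So $\xi_j\in J$, and
$$1+\partial_j\tau=\exp(\omega_j)\prod_k(1+c_{jk}e_k\partial_k\tau)\equiv1+\Theta_j\pmod J .$$
By Lemma 4.1 and Claim 1, $\tau\equiv\sum_je_j\Theta_j\equiv0\pmod J$.

By (4.3), the steps $k<p$ can be carried out, and their automorphisms map $J$ into $J$. By Claim 2, the element $f$ reached at step $p$ therefore lies in $J$. So $f_p\in J$, and this step can be carried out too. The steps $k>p$ are covered by (4.3). This completes the proof of Theorem 1. ∎

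## 5. Proof of Theorem 2

### 5.1. A criterion for non-collapse

Let $U$ and $Y$ be finite-dimensional $\mathbb F_p$-spaces, and let $\mathbb F=\mathbb F_{p^2}$. Put $B=\Lambda(U\oplus Y)\otimes\mathbb F$, and denote Galois conjugation on $B$ by a bar. The space $U$ plays the role of the span of the $v_a$, so we call the degree in $U$ the $v$-degree.

**Proposition 5.1.** *Let $\alpha_1,\dots,\alpha_s\in U\otimes Y\otimes\mathbb F\subset B$, and let $I_0$ be the ideal generated by all the $\alpha_j$ and $\bar\alpha_j$. Assume that no nonzero linear form on $U\otimes\mathbb F$ annihilates all these generators. Suppose that there are $h_j\in\Lambda(Y)\otimes\mathbb F$ with*
$$\sum_jh_j\bar\alpha_j=0,\qquad\Xi:=\sum_jh_j\gamma_p(\alpha_j)\notin I_0 .$$
*Then there is a group $G$ with $r=\dim U$ and $w=2s+\dim Y$ for which $\dim H^*(\Gamma)<\dim\mathcal T$.*

*Proof.* Put $m=2s$. Let $\omega_1,\dots,\omega_m\in U\otimes Y$ be the elements $\lambda\alpha_j+\bar\lambda\bar\alpha_j$, where $\lambda$ runs over an $\mathbb F_p$-basis of $\mathbb F$. The two vectors $(\lambda,\bar\lambda)$ span $\mathbb F^2$, so the $\omega_i$ generate $I_0$.

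Take $W^*=\langle e_1,\dots,e_m\rangle\oplus Y$ and $q=\sum_{i\le m}e_i\omega_i$. With respect to a basis $v_a$ of $U$, the components $q_a$ of $q$ are linearly independent by hypothesis. So they define a group $G$.

Lift the structure constants to integers, lifting zero to zero. Then $\Gamma=\mathbb Z^m\ltimes L$, where $L$ is free abelian and $H^*(L)=\Lambda(Y)\otimes\Lambda(x_1,\dots,x_r)$. Write $\omega_i=\sum_av_a\ell_{ai}$. Conjugation by $g_i$ fixes $Y$ and sends $x_a$ to $x_a+\ell_{ai}$. So it acts on $H^*(L)$ as $\prod_a(1+\ell_{ai}\,\partial/\partial x_a)$. Identify $H^*(L)$ with $\Lambda(U\oplus Y)$ as in §2.2. The inverse of this operator is then multiplication by $\exp\omega_i$.

Consequently $H^*(\mathbb Z^m;H^*(L))$ is the cohomology of the Koszul complex $(A,\sigma)$, where
$$\sigma=\sum_{i\le m}e_i(\exp\omega_i-1).$$
Extend scalars to $\mathbb F$, so that $A=\Lambda(e_1,\dots,e_m)\otimes B$. The spectral sequence of the semidirect product and (2.1) give
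$$\dim H^*(\Gamma)\le\dim A-2\dim\sigma A,\qquad\dim\mathcal T=\dim A-2\dim qA .$$
It suffices to prove that $\dim\sigma A>\dim qA$.

For a subspace $X\subset A$, let $\operatorname{in}(X)$ be the span of the components of lowest $v$-degree of its nonzero elements. Then $\dim\operatorname{in}(X)=\dim X$, and $qA\subset\operatorname{in}(\sigma A)$. Let $I\subset B$ be the ideal generated by the elements $\exp\omega_i-1$. We have
$$e_1\cdots e_mI\subset\sigma A,\qquad qA\cap e_1\cdots e_mB=e_1\cdots e_mI_0 .$$
So it suffices to find an element of $I$ whose lowest component is not in $I_0$.

Let $\mathcal R$ be the space of elements of $B$ that have no components of $v$-degree less than $p$ and whose component of $v$-degree $p$ lies in $I_0$. Let $\omega=\lambda\alpha_j+\bar\lambda\bar\alpha_j$ be one of the $\omega_i$. Divide $\exp\omega-1$ by the unit $\sum_{n=1}^{p-1}\omega^{n-1}/n!$. This shows that
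$$\omega+\gamma_p(\omega)\in I+\mathcal R .$$
Now $\lambda^p=\bar\lambda$ and $\bar\lambda^p=\lambda$. By Lemma 2.2(2),
$$\lambda\big(\alpha_j+\gamma_p(\bar\alpha_j)\big)+\bar\lambda\big(\bar\alpha_j+\gamma_p(\alpha_j)\big)\in I+\mathcal R .$$
Using both values of $\lambda$, we obtain $\bar\alpha_j+\gamma_p(\alpha_j)\in I+\mathcal R$. Multiplying by $h_j$ and summing gives $\Xi\in I+\mathcal R$. Thus $I$ contains an element whose lowest component is congruent to $\Xi$ modulo $I_0$. That component is not in $I_0$. ∎

In the examples we specify $U\otimes\mathbb F$ and $Y\otimes\mathbb F$ by bases permuted by conjugation. By Galois descent, this determines $U$ and $Y$.

### 5.2. An example with $w=4p$

Let $U\otimes\mathbb F$ have basis $v_a,\bar v_a$, and let $Y\otimes\mathbb F$ have basis $f_a,\bar f_a$, for $1\le a\le2p-1$. Take
$$s=1,\qquad t_a=v_af_a,\qquad\alpha=\sum_at_a,\qquad h=\bar f_1\cdots\bar f_{2p-1}.$$
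The hypothesis on linear forms is clear, and $h\bar\alpha=0$. Moreover,
$$B/I_0=\Lambda(v,f)/(\alpha)\ \otimes\ \Lambda(\bar v,\bar f)/(\bar\alpha),$$
and $h$ is nonzero in the second factor because it has $v$-degree zero.

Write $t_S=\prod_{a\in S}t_a$. Let $F$ be the linear functional on $\Lambda(v,f)$ that is $1$ on each $t_S$ with $|S|=p$ and $0$ on all other monomials. It kills $(\alpha)$, since for $|S|=p-1$ the product $\alpha t_S$ has exactly $p$ terms. But
$$F(\gamma_p(\alpha))=\binom{2p-1}{p}=1\quad\text{in }\mathbb F.$$
So $h\gamma_p(\alpha)\notin I_0$. Proposition 5.1 gives an example with $w=4p$ and $r=4p-2$.

### 5.3. An example with $r=2p$

To reach $r=2p$, we make the two conjugate halves share all but one of their $v$-variables.

Put $n=2p-2$, $P=\{1,\dots,p-1\}$ and $P'=\{p,\dots,n\}$. Let
$$C=\mathbb F_p[y_1,\dots,y_n]\big/\big((y_a:a\in P)^2+(y_b:b\in P')^2\big).$$
This algebra has dimension $p^2$. Its monomial basis $\mathcal B$ consists of $1$, the $y_a$ for $1\le a\le n$, and the $y_ay_b$ with $a\in P$ and $b\in P'$. Let $M$ be the $C$-module $C\oplus C^*$, with basis $\{\mu,\mu^*:\mu\in\mathcal B\}$.

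Let $Y\otimes\mathbb F$ be the sum of two conjugate copies of $M\otimes\mathbb F$. For $u\in M$, write $[u]$ and $\overline{[u]}$ for its images in the two copies. Let $U\otimes\mathbb F$ have basis $v_0,\bar v_0,v_1,\dots,v_n$, where $\bar v_a=v_a$ for $a\ge1$. Thus $\dim U=2p$ and $\dim Y=4p^2$. Define
$$\alpha(u)=v_0[u]+\sum_{a=1}^nv_a[y_au],\qquad\text{so that}\qquad\overline{\alpha(u)}=\bar v_0\overline{[u]}+\sum_{a=1}^nv_a\overline{[y_au]} .$$
We apply Proposition 5.1 to the $s=2p^2$ elements $\alpha(\mu)$ and $\alpha(\mu^*)$. A linear form on $U\otimes\mathbb F$ that annihilates $\alpha(1)$ and $\overline{\alpha(1)}$ is zero, so the hypothesis on linear forms holds.

**The relation.** The action of $y\in C$ on $C^*$ is the transpose of its action on $C$. Hence
$$\sum_\mu[\mu][y\mu^*]=\sum_\mu[y\mu][\mu^*]=-\sum_\mu[\mu^*][y\mu].$$
Taking $y=1,y_1,\dots,y_n$ gives
$$\sum_\mu\big([\mu^*]\alpha(\mu)+[\mu]\alpha(\mu^*)\big)=0.$$
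The conjugate of this identity is the relation required in Proposition 5.1. It remains to show that
$$\Xi=\sum_{\mu\in\mathcal B}\Big(\overline{[\mu^*]}\,\gamma_p(\alpha(\mu))+\overline{[\mu]}\,\gamma_p(\alpha(\mu^*))\Big)\notin I_0 .$$

Let $B_1$ be the exterior algebra over $\mathbb F$ on $v_0,\dots,v_n$ and the $[\mu],[\mu^*]$. Put $Q=B_1/(\alpha(u):u\in M)$.

**Lemma 5.2.** *The element $\gamma_p(\alpha(1))$ is nonzero in $Q$.*

*Proof.* Put $t_0=v_0[1]$ and $t_a=v_a[y_a]$, so that $\alpha(1)=t_0+\dots+t_n$. For $a\in P$ and $b\in P'$, put $s_{ab}=v_a[y_ay_b]\,v_b[1]$. Write $i(S)=|S\cap P|$. Define a linear functional $F$ on $B_1$ by
$$\begin{aligned}F(t_S)&=1&&\text{for } S\subset\{0,\dots,n\},\ |S|=p,\\ F(s_{ab}t_S)&=-\frac1{i(S)+1}&&\text{for } S\subset\{1,\dots,n\}\setminus\{a,b\},\ |S|=p-2,\end{aligned}$$
and let $F$ vanish on every monomial that is not one of these up to sign. The denominators lie between $1$ and $p-1$.

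We have $F(\gamma_p(\alpha(1)))=\binom{2p-1}p=1$. So it suffices to show that $F(\alpha(u)\nu)=0$ for each basis element $u$ of $M$ and each monomial $\nu$. In each case we list, up to sign, all $\nu$ for which some term of $\alpha(u)\nu$ lies in the support of $F$. We abbreviate $i=i(S)$.

* **$u=\mu^*$.** There are no such $\nu$, since no monomial in the support involves $C^*$.

* **$u=y_ay_b$.** Here $\alpha(u)=v_0[y_ay_b]$. No monomial in the support contains both factors, so there are no such $\nu$.

* **$u=y_b$ with $b\in P'$.** Then $\nu=v_b[1]t_S$, where $|S|=p-2$ and $0,b\notin S$. We have
$$\alpha(y_b)\nu=-t_0t_bt_S+\sum_{a\in P\setminus S}s_{ab}t_S .$$
The value of $F$ is $-1-\frac{p-1-i}{i+1}=0$.

* **$u=y_a$ with $a\in P$.** Then $\nu=v_a[1]t_S$, where $|S|=p-2$ and $0,a\notin S$. We have
$$\alpha(y_a)\nu=-t_0t_at_S-\sum_{b\in P'\setminus S}s_{ab}t_S .$$
Since $|P'\setminus S|=i+1$, the value of $F$ is $-1+1=0$.

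* **$u=1$.** There are two possibilities. If $\nu=t_S$ with $|S|=p-1$, the value is $p=0$. If $\nu=s_{ab}t_S$ with $|S|=p-3$ and $0,a,b\notin S$, then $\alpha(1)\nu$ has $p-2-i$ terms that add an index from $P$ and $i+1$ terms that add an index from $P'$. The value is
$$-\frac{p-2-i}{i+2}-\frac{i+1}{i+1}=0 .$$

This proves the lemma. ∎

**Non-vanishing of $\Xi$.** Let $\overline M$ be the $\mathbb F$-span of the $\overline{[u]}$, and grade $B/I_0$ by the degree in $\overline M$. Its part of degree one is the quotient of the free $Q\otimes\Lambda(\bar v_0)$-module on $\overline M$ by the submodule generated by the $\overline{\alpha(u)}$.

On $Q\otimes\overline M$, consider the odd operator
$$D\big(f\otimes\overline{[u]}\big)=\sum_{a=1}^nv_af\otimes\overline{[y_au]}.$$
The $y_a$ commute and the $v_a$ anticommute, so $D^2=0$. Also, $D$ anticommutes with left multiplication by odd elements of $Q$. Letting $\bar v_0$ act as $-D$ therefore makes $Q\otimes\overline M$ a $Q\otimes\Lambda(\bar v_0)$-module in which every $\overline{\alpha(u)}$ vanishes.

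So the degree-one part of $B/I_0$ maps to $Q\otimes\overline M$, by a module map fixing each $\overline{[u]}$. In the image of $\Xi$, the coefficient of $\overline{[1^*]}$ is $\gamma_p(\alpha(1))$. This is nonzero by Lemma 5.2. Hence $\Xi\notin I_0$.

Proposition 5.1 now gives a group with $r=2p$, $w=8p^2$ and $\dim H^*(\Gamma)<\dim\mathcal T$.

### 5.4. Conclusion

For $r>2p$, take the direct product of the group of §5.3 with $r-2p$ copies of the group having $w=2$ and the single form $q_1=e_1e_2$. Both $\dim H^*(\Gamma)$ and $\dim\mathcal T$ are multiplicative under direct products, and the first never exceeds the second. So the strict inequality persists. Proposition 2.1 turns this inequality, and the one from §5.2, into the assertions of Theorem 2. ∎

## 6. Consequences

**Corollary 6.1.** *For every odd prime $p$ there is a saturable pro-$p$ group of nilpotency class two whose mod $p$ cohomology has strictly smaller total dimension than that of its Lie algebra. In particular, the conjecture and the theorem in the introduction of [GGG] are false.*

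*Proof.* Let $\widehat\Gamma$ be the pro-$p$ completion of the group $\Gamma$ of §5.2 or §5.3. It is finitely generated, torsion-free and of class $2<p$, hence saturable (see [GGG, §2.1]). Its Lie algebra is $\mathfrak g\otimes\mathbb Z_p$, whose mod $p$ cohomology is $\mathcal T$. The map $\Gamma\to\widehat\Gamma$ induces an isomorphism on the $E_2$-pages of the two central extensions. So $\dim H^*(\widehat\Gamma)=\dim H^*(\Gamma)<\dim\mathcal T$. ∎

The argument in [GGG, §4] passes from an action on a Lie algebra $\mathfrak k/p\mathfrak k$ that is unipotent of class at most $p$ to the same assertion for the action on $H^*(\mathfrak k;\mathbb F_p)$. This property is not inherited by exterior powers. The term $\gamma_p(\omega)$ in §5.1 is exactly what the truncated exponential omits.

**Remark 6.2.** The algebra $\mathcal T$ is also the $E_2$-term of the Eilenberg–Moore spectral sequence of $B\Gamma\to(S^1)^w\to(\mathbb CP^\infty)^r$. That spectral sequence therefore always collapses for $r<2p$, and can fail to collapse for each $r\ge2p$. This answers the torus-bundle version of [AP, Question 6.1].

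**Remark 6.3.** Theorem 3.1 also gives a short proof of the isomorphism of [KS]. For the free nilpotent group of class two, the $c_{ij}$ with $i<j$ are the generators $v_{ij}$ themselves. Choosing one edge in each tree, we can write
$$\tau=\sum_{i<j}e_i(v_{ij}+u_{ij})e_j,\qquad u_{ij}\in\bigoplus_{k\ge2}A^{k,k-1}.$$
The automorphism $v_{ij}\mapsto v_{ij}+u_{ij}$ of $A_{\mathbb Z}$ takes $q$ to $\tau$. By Proposition 2.1, the spectral sequence of the universal extension $U(n,p)$ of [AP] collapses at $E_3$ for all odd $p$, as Adem and Pakianathan expected. This last statement already follows from [AP] and [KS] together.

## References

[AP] A. Adem and J. Pakianathan, *On the cohomology of central Frattini extensions*, J. Pure Appl. Algebra 159 (2001); arXiv:math/0008229.

[CP] B. Cenkl and R. Porter, *Cohomology of nilmanifolds*, in Algebraic Topology – Rational Homotopy, Lecture Notes in Math. 1318, Springer, 1988. The bound is quoted here from [AP, Theorem 4.1].

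[DHW] K. Dekimpe, M. Hartl and S. Wauters, *A formula for the second cohomology of two-step nilpotent groups*, arXiv:1405.3870.

[GGG] O. Garaialde Ocaña, J. González-Sánchez and L. Guerrero-Sánchez, *Cohomology of solvable saturable pro-$p$ groups and Lie algebras*, arXiv:2507.18163.

[H] J. Huebschmann, *Perturbation theory and free resolutions for nilpotent groups of class 2*, J. Algebra 126 (1989), 348–399.

[KS] Yu. V. Kuz'min and Yu. S. Semenov, *On the homology of a free nilpotent group of class 2*, Sb. Math. 189 (1998), 527–560.

[LM] F. Lin and M. Miller Eismeier, *Monopoles, twisted integral homology, and Hirsch algebras*, arXiv:2108.00984.

[LP] L. Lambe and S. Priddy, *Cohomology of nilmanifolds and torsion-free, nilpotent groups*, Trans. Amer. Math. Soc. 273 (1982), 39–55.
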